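\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lb}{\mathtt{lb}}
\newcommand{\ub}{\mathtt{ub}}
\newcommand{\wei}{\mathtt{w}}
\newcommand{\pos}{\mathtt{p}}
\newcommand{\calS}{\mathcal{S}}

\title{Recognition of Pairwise Compatibility Graphs\\ Is Hard for Every Tree Shape but the Star}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is a \emph{pairwise compatibility graph} if its vertices are the leaves of an edge-weighted tree and its edges are the pairs of leaves whose distance lies in an interval $[\lb,\ub]$.
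When the tree is a star, these are the double-threshold graphs, which can be recognized in linear time.
When the tree is arbitrary, recognition is NP-complete by a result of Dupr\'e la Tour, Lafond, and Ndiaye [SODA 2026].
We determine the complexity for every tree shape in between.
For every class $\calS$ of trees containing a tree with an edge, recognition is NP-complete when the internal nodes are required to form a subtree of a member of $\calS$.
This settles the case of caterpillars, and shows that two internal nodes already make the problem hard.
We also show that it is NP-hard to distinguish the graphs representable on a caterpillar from those representable on no tree at all.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A graph is a \emph{pairwise compatibility graph} (PCG) if its vertices are the leaves of a tree with nonnegative edge lengths, called a \emph{witness tree}, and two vertices are adjacent exactly when their distance lies between a lower and an upper bound.
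Kearney, Munro, and Phillips~\cite{KMP} introduced these graphs for a sampling problem in phylogenetics.
Their recognition is a central question of the area~\cite{CS}, and the usual way to approach it has been to restrict the shape of the witness tree, mainly to stars and to caterpillars~\cite{CFS,CS,MS}.

In this paper, we settle the recognition problem for all shapes.
The \emph{skeleton} of a witness tree is the subtree formed by its internal nodes.
Given a class $\calS$ of trees, we ask whether a graph has a witness tree whose skeleton is a subtree of a member of $\calS$.
Our main result (Theorem~\ref{thm:dichotomy}) is that this problem is NP-complete as soon as $\calS$ contains a tree with at least two nodes.
No other assumption on $\calS$ is needed.
Thus, unless $\mathrm{P}=\mathrm{NP}$, the star is the only tractable shape.

\paragraph{Stars and double-threshold graphs.}
On a star, adjacency depends only on the sum of two vertex weights.
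The resulting graphs are the double-threshold graphs, the second level of the multithreshold hierarchy of Jamison and Sprague~\cite{JS}.
Xiao and Nagamochi~\cite{XN} gave the first polynomial-time recognition algorithm for them.
Kobayashi, Okamoto, Otachi, and Uno~\cite{KOOU} obtained a linear-time algorithm through a connection to bipartite permutation graphs.
Our starting point is the question of how far these algorithms can be extended.

\paragraph{Caterpillars.}
A caterpillar is a tree whose skeleton is a path.
Calamoneri, Frangioni, and Sinaimeri~\cite{CFS} studied the PCGs of caterpillars, and Antony, Lafond, Monti, and Sinaimeri~\cite{ALMS} recently studied the unweighted case.
If the lower bound is dropped, then PCGs become \emph{leaf powers}, and Bergougnoux, H{\o}gemo, Telle, and Vatshelle~\cite{BHTV} showed that the leaf powers of edge-weighted caterpillars can be recognized in polynomial time.
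To the best of our knowledge, the complexity with both bounds was open for caterpillars, and also for every fixed skeleton with at least two nodes.

\paragraph{Arbitrary trees.}
Dupr\'e la Tour, Lafond, and Ndiaye~\cite{DLN} proved that recognizing leaf powers is NP-complete, and derived the same for PCGs and for their generalization with several intervals.
This route is not available for caterpillars because of the algorithm just mentioned.
We give a direct reduction whose yes-instances are PCGs of caterpillars and whose no-instances are not PCGs at all (Theorem~\ref{thm:caterpillar}).
It strengthens their hardness results for PCGs and multi-interval PCGs.

\paragraph{Organization of the paper.}
Section~\ref{sec:preliminaries} contains the definitions and two consequences of the four-point condition.
Section~\ref{sec:unbounded} treats classes of skeletons of unbounded diameter.
Section~\ref{sec:bounded}, the longest part of the proof, treats classes of bounded diameter by a different reduction.
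We combine the two cases in Section~\ref{sec:dichotomy}.

\paragraph{Graph classes.}
Table~\ref{tab:classes} lists some special cases of the classification.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
Witness trees & Recognition & Reference\\
\hline
stars & linear time & \cite{KOOU}\\
at most $k$ internal nodes, for any fixed $k\ge 2$ & NP-complete & Theorem~\ref{thm:dichotomy}\\
diameter at most $k$, for any fixed $k\ge 3$ & NP-complete & Theorem~\ref{thm:dichotomy}\\
caterpillars & NP-complete & Theorem~\ref{thm:dichotomy}\\
all trees & NP-complete & \cite{DLN}\\
\hline
\end{tabular}
\caption{The complexity of recognizing PCGs with restricted witness trees.}
\label{tab:classes}
\end{table}

\section{Preliminaries}
\label{sec:preliminaries}

We consider finite simple graphs, and speak of \emph{vertices} of input graphs and \emph{nodes} of trees.
The \emph{diameter} of a tree is the maximum number of edges on a path, regardless of their lengths.
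Given a path $Q$ in a tree, the \emph{projection} of a node is the first node of $Q$ met when walking from it towards $Q$.
When a tree is viewed as a continuous metric space (a \emph{metric tree}), projections of points are defined in the same way.
We say that it is \emph{NP-hard to distinguish} a class $\mathcal{A}$ from a class $\mathcal{B}$ if a polynomial-time reduction maps the yes-instances of an NP-complete problem to $\mathcal{A}$ and the no-instances to $\mathcal{B}$.

\subsection{Pairwise compatibility graphs}

Let $S$ be a tree.
A \emph{representation} of a graph $G=(V,E)$ \emph{on} $S$ consists of nonnegative lengths for the edges of $S$, a map $\pos\colon V\to V(S)$, weights $\wei\colon V\to\Real$, and numbers $\lb\le\ub$ such that, for distinct $u,v\in V$,
\[
 uv\in E \iff \lb\le d(u,v)\le \ub,
 \qquad\text{where}\quad d(u,v)=\wei(u)+\wei(v)+d_S(\pos(u),\pos(v)).
\]
For a class $\calS$ of trees, an \emph{$\calS$-PCG} is a graph with a representation on a member of $\calS$.

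\begin{observation}
\label{obs:generic}
If $G$ has a representation on $S$, then it has one in which the weights, the lengths, and $\lb$ are positive, and no value $d(u,v)$ equals $\lb$ or $\ub$.
\end{observation}
\begin{proof}
Add a large number to all weights and twice that number to both bounds.
Then enlarge $[\lb,\ub]$ slightly at both ends.
All inequalities are now strict, so the lengths can be increased slightly.
\end{proof}

Attaching each $v$ to $\pos(v)$ by an edge of length $\wei(v)$ and pruning the unused branches of $S$ gives a witness tree.
Hence this definition agrees with the one in the introduction.
For the one-node tree $K_1$ we have the following.

\begin{proposition}[\cite{KOOU}]
\label{prop:star}
Whether a graph with $n$ vertices and $m$ edges has a representation on $K_1$ can be decided in $O(n+m)$ time.
\end{proposition}

\subsection{The four-point condition}

In every representation, any four distinct vertices satisfy the \emph{four-point condition}~\cite{Buneman}
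\begin{equation}
\label{eq:four}
 d(a,b)+d(c,e)\le\max\{d(a,c)+d(b,e),\ d(a,e)+d(b,c)\}.
\end{equation}
A non-edge may have its distance below $\lb$ or above $\ub$.
The next two lemmas exclude the second possibility in certain situations.
Arguments like the first one appear in~\cite{DMR,DLN}, and the second is a case of the total balancedness of balls in trees~\cite{Tamir}.
We write $2K_2$ for the graph formed by two disjoint edges.

\begin{lemma}
\label{lem:2K2}
If two distinct vertices $u,v$ are adjacent to all vertices of an induced $2K_2$, then $d(u,v)<\ub$.
\end{lemma}
\begin{proof}
The distances of the two edges of the $2K_2$ sum to at least $2\lb$.
By~\eqref{eq:four}, one of its four non-edges, say $xy$, has $d(x,y)\ge\lb$, and thus $d(x,y)>\ub$.
Again by~\eqref{eq:four}, $d(u,v)+d(x,y)\le 2\ub$.
\end{proof}

\begin{lemma}
\label{lem:hexagon}
Let $x,y_1,x_1,y,x_2,y_2$ form a cycle of $G$ in this order.
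If $d(x_1,y_2)>\ub$ and $d(x_2,y_1)>\ub$, then $d(x,y)<\ub$.
\end{lemma}
\begin{proof}
By~\eqref{eq:four}, $d(y,y_1)+d(x_1,y_2)\le\ub+\max\{d(y_1,y_2),d(y,y_2)\}$.
Hence $d(y,y_1)<\max\{d(y_1,y_2),d(y,y_2)\}$, and the same holds with the indices exchanged.
It follows that $d(y,y_1)$ and $d(y,y_2)$ are both smaller than $d(y_1,y_2)$.
Therefore
\[
 d(x,y)+d(y_1,y_2)\le\ub+\max\{d(y,y_1),d(y,y_2)\}<\ub+d(y_1,y_2). \qedhere
\]
\end{proof}

\section{Skeletons of unbounded diameter}
\label{sec:unbounded}

In this section, we prove the following theorem, which applies to every class of skeletons that contains arbitrarily long paths as subtrees.

\begin{theorem}
\label{thm:caterpillar}
It is NP-hard to distinguish the graphs that have a representation on a path from the graphs that are not PCGs.
\end{theorem}

An instance of \textsc{Betweenness} is a finite set together with triples $(a,b,c)$ of distinct elements.
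The question is whether some linear ordering places $b$ between $a$ and $c$ for every triple.
This problem is NP-complete~\cite{Opatrny}.

A \emph{split} $A|B$ on a set $U$ is a pair of disjoint nonempty subsets of $U$.
A linear ordering of $U$ \emph{satisfies} it if all of $A$ precedes all of $B$ or vice versa.
A map from $U$ to a metric tree \emph{satisfies} it if the images of $A$ and $B$ lie in two disjoint connected sets.
The next lemma is a variant of Steel's reduction for quartet compatibility~\cite{Steel}.

\begin{lemma}
\label{lem:splits}
From an instance of \textsc{Betweenness}, one can construct in polynomial time a set $U$ and a family $\Sigma$ of splits on $U$ with the following properties.
If the answer is yes, then a linear ordering satisfies all splits.
If a map to a metric tree satisfies all splits, then the answer is yes.
\end{lemma}
\begin{proof}
Add two elements $s,s'$.
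For each triple $(a,b,c)$, add four new elements $x,x',y,y'$ and the splits
\[
 sx\,|\,x's',\qquad sy\,|\,y's',\qquad xx'a\,|\,bcyy',\qquad xx'ab\,|\,cyy'.
\]
Given a solution of the instance, process the triples one by one.
If $a$ precedes $c$, put $x,x'$ at the left end of the current ordering and $y,y'$ at the right end, each pair in this order.
Otherwise exchange the two pairs.
Finally put $s$ first and $s'$ last.
This satisfies all splits.

Conversely, take a satisfying map to a metric tree.
Let $Q$ be the path from the image of $s$ to that of $s'$, and let $\pi(e)$ be the position on $Q$ of the projection of the image of $e$.
A connected set that meets $Q$ contains the projections of all its points, and meets $Q$ in an interval.
The first two splits thus give $\pi(x)<\pi(x')$ and $\pi(y)<\pi(y')$.
Hence every connected set containing the images of $x,x'$, or those of $y,y'$, meets $Q$.
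The last two splits now give $\pi(a)<\pi(b)<\pi(c)$ if $\pi(x)<\pi(y)$, and $\pi(a)>\pi(b)>\pi(c)$ otherwise.
Ordering the elements by $\pi$, with ties broken arbitrarily, solves the instance.
\end{proof}

We construct a graph $G_\Sigma$ as follows.
Call the members of $U\cup\Sigma$ \emph{sites}, and take a copy $K^{z}$ of $2K_2$ for each site $z$.
For each split $g=A|B$ and each $e\in A\cup B$, add a vertex $v_{g,e}$ adjacent to all vertices of $K^{g}$ and $K^{e}$.
Finally, add the edges $v_{g,a}v_{g,b}$ for all $a\in A$ and $b\in B$.

\begin{lemma}
\label{lem:cat-complete}
If a linear ordering satisfies all splits in $\Sigma$, then $G_\Sigma$ has a representation on a path.
\end{lemma}
\begin{proof}
Place the sites at distinct multiples of $10$ on the real line, so that $U$ appears in the given order and each split lies between its two sides.
We identify a site with its position and set $[\lb,\ub]=[0,4]$.
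The vertices of $K^{z}$ get weight $2$; one edge is placed at $z-1$ and the other at $z+1$.
For $v_{g,e}$, let $[l,r]$ be the interval between $g$ and $e$, extended by $1$ beyond $e$.
Place $v_{g,e}$ at $(l+r)/2$ with weight $-(r-l)/2$.
The points used form the nodes of a path.

Inside $K^{z}$, edges have distance $4$ and non-edges have distance $6$.
Vertices of different copies have distance at least $12$.

The distance from $v_{g,e}$ to a vertex of $K^{z}$ placed at $\xi$ is $2+\max\{l-\xi,\xi-r\}$.
The maximum lies in $[-2,1]$ if $z\in\{g,e\}$, and has absolute value at least $8$ otherwise.
So exactly the required pairs are adjacent.

Two vertices with intervals $[l,r]$ and $[l',r']$ have distance $\max\{l-r',l'-r\}$.
If they share no site, this has absolute value at least $8$.
If they share a site and leave it in the same direction, it is negative.
If they leave it in opposite directions, it is $-2$ when the site is an element and $0$ when the site is a split.
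Only the last case gives an edge, as required.
\end{proof}

\begin{lemma}
\label{lem:cat-sound}
If $G_\Sigma$ is a PCG, then a map to a metric tree satisfies all splits in $\Sigma$.
\end{lemma}
\begin{proof}
Take a representation as in Observation~\ref{obs:generic}, and view its witness tree as a metric tree.
Let $D_{g,e}$ be the open ball of radius $\lb/2$ around the leaf $v_{g,e}$.
Two such balls meet if and only if their centers are at distance less than $\lb$.
Thus the balls of adjacent vertices are disjoint.
By Lemma~\ref{lem:2K2}, the balls of non-adjacent vertices that share a site do meet.

For a fixed $e$, the balls $D_{g,e}$ therefore meet pairwise.
By the Helly property of subtrees they have a common point, and we map $e$ to it.
(An element in no split is mapped anywhere.)
For a split $g=A|B$, the sets $\bigcup_{a\in A}D_{g,a}$ and $\bigcup_{b\in B}D_{g,b}$ are connected and disjoint, and they contain the images of $A$ and $B$.
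\end{proof}

Theorem~\ref{thm:caterpillar} follows from Lemmas~\ref{lem:splits}, \ref{lem:cat-complete}, and~\ref{lem:cat-sound}.
It extends to \emph{$k$-interval PCGs}, in which $[\lb,\ub]$ is replaced by a union of $k$ intervals.

\begin{corollary}
For every fixed $k\ge1$, it is NP-hard to distinguish the $k$-interval PCGs of caterpillars from the graphs that are not $k$-interval PCGs.
\end{corollary}
\begin{proof}
Let $\mathrm{GLP}(q)$ be the class of graphs defined by a tree and $q$ thresholds, where two leaves are adjacent if their distance is bounded above by an odd number of thresholds.
Then $\mathrm{GLP}(2k)$ is the class of $k$-interval PCGs.
Let $G'$ be the complement of the disjoint union of two copies of $G$.
It is shown in~\cite{DLN} that $G\notin\mathrm{GLP}(q)$ implies $G'\notin\mathrm{GLP}(q+1)$.
Their construction for the converse preserves caterpillars: join two copies of the caterpillar end to end by a long edge, and add a threshold above all distances.
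So it suffices to apply the operation $2k-2$ times to $G_\Sigma$.
\end{proof}

\section{Skeletons of bounded diameter}
\label{sec:bounded}

The reduction above uses new nodes for every site, so it says nothing about small skeletons.
These are covered by the following theorem.

\begin{theorem}
\label{thm:bounded}
For every integer $R\ge1$, it is NP-hard to distinguish the graphs that have a representation on the path with $R$ edges from the graphs that have no representation on any tree of diameter at most $R$.
\end{theorem}

The idea is that a skeleton with an edge provides two units of length, namely $\ub-\lb$ and the length of that edge.
With two units, the pairs whose distance is close to a bound can form a two-dimensional grid, and the inequalities around a cycle of this grid can be contradictory.
A vertex can leave such a cycle by moving to another node, where it joins a different cycle.
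The proof has four steps.
\begin{enumerate}
 \item We express satisfiability as the acyclicity of certain digraphs drawn in the grid (Lemma~\ref{lem:selection}).
 \item We turn these digraphs into a graph, and represent it on a path when the formula is satisfiable (Lemma~\ref{lem:complete}).
 \item The graph contains a large ``frame''. We show that on a tree of diameter at most $R$, the frame forces the intended positions along a longest path (Lemmas~\ref{lem:block}--\ref{lem:rigid}).
 \item From these positions we recover the inequalities, and hence acyclicity (Lemma~\ref{lem:sound}).
\end{enumerate}

\subsection{Sheets and selections}

Let $\Phi$ be a CNF formula in which every clause has exactly four literals, repetitions allowed, and every variable occurs with both signs.
Satisfiability is NP-complete for such formulas, as one can pad a 3-CNF formula by repeating literals and adding tautologies.
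Number the occurrences of literals $1,\dots,n$ so that the negative ones come first, and set $N=10n+10$.

We define a digraph, called a \emph{sheet}, for each clause and each variable.
A closed axis-parallel polygon, given by the sequence of its corners, is regarded as the directed cycle through all points of $\Z^2$ on it.
\begin{itemize}
 \item The sheet of a clause with occurrences $k_1>k_2>k_3>k_4$ is the polygon
 \[
  (10k_1,-N),\ (10k_1,-10k_2),\ (10k_3,-10k_2),\ (10k_3,-10k_4),\ (0,-10k_4),\ (0,-N).
 \]
 \item The sheet of a variable is the union of the rectangles
 \[
  (10k,-N),\ (10k,-10k'),\ (0,-10k'),\ (0,-N)
 \]
 over its positive occurrences $k$ and its negative occurrences $k'$. Note that $k>k'$.
\end{itemize}
Different sheets lie in different copies of the plane.
A point $(\xi,\eta)$ has \emph{level} $\xi+\eta\in[-N,N]$ and \emph{column} $c=\xi-\eta\in[0,2N]$.
These two numbers have the same parity.
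Since all corners have even coordinates, two points of a sheet are joined by an arc if and only if their levels differ by $1$ and their columns differ by $1$.

The points of level $0$ are called \emph{slots}.
Each occurrence $k$ has two slots, both with coordinates $(10k,-10k)$: a \emph{clause slot} in the sheet of its clause and a \emph{variable slot} in the sheet of its variable.
Each of them has exactly one in-neighbor, in column $20k+1$, and exactly one out-neighbor, in column $20k-1$.
There are no other slots, and the neighbors of slots are the only points of level $\pm1$.

A \emph{selection} chooses one of the two slots of every occurrence.
It is \emph{acyclic} if no sheet has a directed cycle after the unchosen slots are deleted.
(Problems of this form go back to Papadimitriou's polygraphs~\cite{Papadimitriou}.)

\begin{lemma}
\label{lem:selection}
$\Phi$ is satisfiable if and only if there is an acyclic selection.
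\end{lemma}
\begin{proof}
A clause sheet becomes acyclic if and only if one of its occurrences chooses the variable slot.

A variable sheet keeps a cycle if a positive and a negative occurrence both choose their variable slots.
Otherwise all its remaining slots cross level $0$ in the same direction, so no cycle uses them.
On positive levels there is no cycle, as every arc decreases the column.
On negative levels there is none either: a walk can only proceed from a top side to the left side, then to the bottom side, and then to a right side, and right sides meet top sides only on positive levels.

Thus a selection is acyclic exactly when the occurrences choosing variable slots meet every clause and contain no two opposite literals.
\end{proof}

\subsection{Construction of the graph}

Fix $R\ge1$, and set
\[
 f=N+4,\qquad h=2f,\qquad C=R+2,\qquad H=10Ch,\qquad \Gamma=\tfrac18+\tfrac12\Z .
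\]
Note that $f$ is even.
The vertex set of $G_\Phi$ consists of a set $K$ of four vertices and of \emph{layers} $L_0,\dots,L_h$.
Most vertices $v$ of the layers have a \emph{type} $j(v)\in\{0,\dots,R\}$, which is the intended node, and an \emph{offset} $t(v)$, which is the fine part of the intended weight.
We write
\[
 \delta(u,v)=t(u)+t(v)+|j(u)-j(v)|.
\]

We first give types and offsets to the points of the sheets.
Assign distinct numbers $\rho\in(0,1/8)$ to the sheets.
For a point $v$ in column $c$, let $z(v)=\rho-\lfloor c/2\rfloor$.
Its \emph{side} $\sigma(v)\in\{0,1\}$ is the parity of $\lfloor c/2\rfloor$ in a clause sheet, and the opposite parity in a variable sheet.
Set
\[
 (j(v),t(v))=
 \begin{cases}
  (\sigma(v),\ z(v)) & \text{if $c$ is even},\\
  (\sigma(v)R,\ -z(v)-\sigma(v)(R-1)) & \text{if $c$ is odd}.
 \end{cases}
\]
Then $|t(v)|\le N+R$, and for points $x$ of even column and $y$ of odd column,
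\begin{equation}
\label{eq:delta}
 \delta(x,y)=z(x)-z(y)+|\sigma(x)-\sigma(y)|.
\end{equation}

The layers contain three kinds of vertices.
\begin{itemize}
 \item For every type $j$ and every $t\in\Gamma\cap[-6H,6H]$, the layer $L_i$ has a \emph{frame vertex} of type $j$ and offset $t$, unless $i=f\pm1$ and $|t|<H$.
 \item Every point of a sheet with level $\lambda\ne0$ is a \emph{sheet vertex} of $L_{f+\lambda}$.
 \item For every occurrence $k$, the layer $L_f$ has a \emph{free vertex} $u_k$.
\end{itemize}
Frame vertices and sheet vertices are called \emph{fixed}.
A free vertex has no type or offset of its own; it will take those of one of its two slots.

\begin{lemma}
\label{lem:signs}
Regard the slots as members of $L_f$.
\begin{enumerate}
 \item[(a)] If $u,v$ are fixed vertices or slots in consecutive layers, then $\delta(u,v)=0$ if and only if they are joined by an arc.
 \item[(b)] Let $x$ be either slot of occurrence $k$, and let $y\in L_{f\pm1}$ not be joined to $x$ by an arc. Then $\delta(x,y)>0$ if and only if
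 \begin{equation}
 \label{eq:free}
  \text{$y$ is a sheet vertex of column $>20k$, or a frame vertex with $t(y)>0$.}
 \end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Modulo $1/2$, the value of $\delta$ is $1/4$ for two frame vertices, and $1/8\pm\rho$ for a frame vertex and a point of a sheet.
For points of different sheets it is not an integer by~\eqref{eq:delta}.
For points of the same sheet in columns $2a$ and $2b+1$, it equals $b-a$ if $b-a$ is even, and $b-a+1$ otherwise.
This vanishes exactly for $b\in\{a-1,a\}$, that is, when the columns differ by $1$.

(b) If $y$ is a frame vertex, then $|t(y)|\ge H>N+2R$, so $t(y)$ determines the sign.
If $y$ is a neighbor of a slot of another occurrence, then $|z(x)-z(y)|>8$, so the columns determine the sign as claimed.
It remains to consider the two neighbors of the other slot of $k$.
Let $\rho$ and $\rho'$ be the numbers of the sheets of $x$ and $y$.
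One of these is a clause sheet and the other is a variable sheet.
Hence~\eqref{eq:delta} gives $\rho-\rho'+1>0$ in column $20k+1$, and $\rho-\rho'-1<0$ in column $20k-1$.
\end{proof}

A pair of vertices in consecutive layers is \emph{critical}.
We label every critical pair as \emph{short} or \emph{long}.
A pair of fixed vertices is short if $\delta<0$ and long if $\delta>0$.
If $\delta=0$, then it is short if its arc goes from the even layer to the odd layer, and long otherwise.
A pair $u_ky$ is long if and only if~\eqref{eq:free} holds.
By Lemma~\ref{lem:signs} and the directions of the arcs at the slots, this is the label obtained by treating $u_k$ as either of its slots.

To define the edges, let $W(v)=2$ for $v\in K$ and $W(v)=(-1)^i(4i-3)$ for $v\in L_i$.
\begin{itemize}
 \item The set $K$ induces $2K_2$.
 \item Between $L_i$ and $L_{i+1}$, the edges are the long pairs if $i$ is even, and the short pairs if $i$ is odd.
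 \item Any other pair $uv$ is an edge if and only if $|W(u)+W(v)|<4$.
\end{itemize}
This completes the construction of $G_\Phi$, which takes polynomial time.

\begin{lemma}
\label{lem:complete}
If there is an acyclic selection, then $G_\Phi$ has a representation on the path with $R$ edges.
\end{lemma}
\begin{proof}
Identify each $u_k$ with its chosen slot.
By acyclicity, there is a function $\varepsilon$ on the remaining points of the sheets, with arbitrarily small values, that strictly increases along every arc.
Add $\varepsilon(v)$ to $t(v)$ in even layers and subtract it in odd layers.
Now $\delta$ is negative on all short pairs and positive on all long pairs.
Give one edge of $K$ type $0$ and the other type $R$, with all four offsets equal to $-1/4$.
Within $K$, the function $\delta$ is negative on the edges and positive on the non-edges.

Use the path $0,1,\dots,R$ with unit lengths.
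Let $\Lambda=13H$, so that $|\delta|<\Lambda$ for all pairs, and set
\[
 \pos(v)=j(v),\qquad \wei(v)=\Lambda W(v)+t(v),\qquad [\lb,\ub]=[-4\Lambda,4\Lambda].
\]
Then $d(u,v)=\Lambda(W(u)+W(v))+\delta(u,v)$.
The sum $W(u)+W(v)$ is $-4$ between $L_i$ and $L_{i+1}$ for even $i$.
It is $4$ between $L_i$ and $L_{i+1}$ for odd $i$, and within $K$.
In these cases the sign of $\delta$ gives the correct adjacency.

For every other pair the sum is an integer different from $\pm4$, so $\delta$ has no effect.
Indeed, the sum is odd between $K$ and a layer.
Between $L_i$ and $L_{i'}$, it is $2$ modulo $4$ if $i-i'$ is even, and $\pm4(i-i')$ if $i-i'$ is odd.
\end{proof}

\subsection{Rigidity of the frame}

For the rest of this section, fix a representation of $G_\Phi$ on a tree $S$ of diameter at most $R$, chosen as in Observation~\ref{obs:generic}.
Let $\theta_i=\lb$ for even $i$ and $\theta_i=\ub$ for odd $i$.
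A pair $uv$ between $L_i$ and $L_{i+1}$ is \emph{faithful} if it is short and $d(u,v)<\theta_i$, or it is long and $d(u,v)>\theta_i$.
By the definition of the edges,
\begin{equation}
\label{eq:faithful}
 \text{$uv$ is faithful if $i$ is even and $d(u,v)<\ub$, or if $i$ is odd and $d(u,v)>\lb$.}
\end{equation}
A \emph{mark} is a frame vertex of type $0$ or $R$.
We will use the next two observations repeatedly.

\begin{observation}
\label{obs:sandwich}
Let $vy^-$, $vy$, $vy^+$ be critical pairs with $y^-,y,y^+$ in one layer.
If $vy^-$ is short, $vy^+$ is long, and $d(v,y^-)\le d(v,y)\le d(v,y^+)$, then $vy$ is faithful.
\end{observation}
\begin{proof}
Let the two layers be $L_i$ and $L_{i+1}$.
If $i$ is even then $vy^+$ is an edge, and if $i$ is odd then $vy^-$ is an edge.
Apply~\eqref{eq:faithful}.
\end{proof}

\begin{observation}
\label{obs:order}
Let $v,v'$ be fixed vertices of one layer with $j(v)=j(v')\in\{0,R\}$, $\pos(v)=\pos(v')$, and $t(v')\ge t(v)+1/2$.
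Then some $s\in\Gamma$ satisfies $-t(v')<s<-t(v)$.
If an adjacent layer has a mark $a$ of type $j(v)$ and offset $s$ such that $va$ and $v'a$ are faithful, then $\wei(v)<\wei(v')$.
\end{observation}
\begin{proof}
The number $s$ exists because $-t(v)$ and $-t(v')$ are not in $\Gamma$.
The pair $va$ is short and the pair $v'a$ is long, so $d(v,a)<d(v',a)$.
\end{proof}

The bound on the diameter enters the proof through the following lemma.
We put $L_{-1}=L_{h+1}=\emptyset$.

\begin{lemma}
\label{lem:block}
Let $\tau\in-\Gamma$.
For $1\le k\le R$, let $a_k\in L_i$ be a mark of type $0$ and offset $-\tau-k$, and let $b_k\in L_i$ be a mark of type $R$ and offset $-\tau-R+k-1$.
Let $Z\subseteq L_{i-1}\cup L_{i+1}$ be a set of fixed vertices with offsets in $(\tau,\tau+1)$, in which every type occurs.
Suppose that all pairs between $Z$ and these marks are faithful.
Then $S$ has a path $q_0,\dots,q_R$ between two leaves such that $\pos(v)$ projects to $q_{j(v)}$ for every $v\in Z$.
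Moreover, $\pos(a_1)=q_0$ and $\pos(b_R)=q_R$.
\end{lemma}
\begin{proof}
For $v\in Z$, we have
\[
 \delta(v,a_k)=(t(v)-\tau)+j(v)-k,\qquad \delta(v,b_k)=(t(v)-\tau)+k-1-j(v).
\]
So $va_k$ is short and $vb_k$ is long if $j(v)<k$, and the reverse holds if $j(v)\ge k$.
By faithfulness, $d(v,a_k)-d(v,b_k)$ is negative in the first case and positive in the second.
This difference depends only on the projection of $\pos(v)$ to the path from $\pos(a_k)$ to $\pos(b_k)$, and is nondecreasing along that path.
Hence some edge $e_k$ of $S$ separates the nodes of $a_k$ and of the vertices of $Z$ with type less than $k$ from the nodes of $b_k$ and of the other vertices of $Z$.

Choose $x_j\in Z$ of type $j$ for every $j$.
The edges $e_1,\dots,e_R$ are distinct, as they partition $\{x_0,\dots,x_R\}$ differently.
They all lie on the path from $\pos(x_0)$ to $\pos(x_R)$.
They appear there in this order, since $\pos(x_k)$ lies beyond $e_k$ but not beyond $e_{k+1}$.
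As $S$ has diameter at most $R$, this path has no other edges and its ends are leaves.
Write it as $q_0,\dots,q_R$, so that $e_k=q_{k-1}q_k$.
All assertions now follow from the separation property of the edges $e_k$.
\end{proof}

Let $Q=(q_0,\dots,q_R)$ be a path in $S$.
A fixed vertex $v$ is \emph{in place} if $\pos(v)$ projects to $q_{j(v)}$.
For $j(v)\in\{0,R\}$ this means $\pos(v)=q_{j(v)}$, because the ends of $Q$ are leaves.
A layer is \emph{full} on an interval $I$ if it has frame vertices of all types and all offsets in $\Gamma\cap I$.
It is \emph{calibrated} on $I$ (with respect to $Q$) if, in addition, its marks with offsets in $I$ are in place, and within each type their weights strictly increase with their offsets.

The next lemma creates a calibrated layer, and the one after it passes calibration on to the adjacent layers.

\begin{lemma}
\label{lem:start}
Let $T\ge H$.
Suppose that $L_i$ and $L_{i+1}$ are full on $[-T,T]$, and that all critical pairs of their frame vertices with offsets in $[-T,T]$ are faithful.
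Then $L_i$ is calibrated on $[-T+C,T-C]$ with respect to some path with $R$ edges.
\end{lemma}
\begin{proof}
Consider each $\tau\in-\Gamma$ such that $(\tau,\tau+1)$ meets $[-T+C,T-C]$.
Apply Lemma~\ref{lem:block} to the frame vertices of $L_i$ with offsets in $(\tau,\tau+1)$, using marks of $L_{i+1}$.
The sets for $\tau$ and $\tau+1/2$ share the marks of offset $\tau+3/4$, so all applications give the same path.
The order of the weights follows from Observation~\ref{obs:order}.
\end{proof}

\begin{lemma}
\label{lem:step}
Suppose that $L_i$ is calibrated on $[\alpha,\beta]$ with respect to $Q$, and that at least one of $L_{i-1},L_{i+1}$ is full on $[-\beta,-\alpha]$.
Let $J=[-\beta+C,-\alpha-C]$, and let $Y$ be the set of fixed vertices of $L_{i-1}\cup L_{i+1}$ with offsets in $J$.
\begin{enumerate}
 \item[(a)] All pairs between $Y$ and the marks of $L_i$ with offsets in $[\alpha,\beta]$ are faithful.
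 \item[(b)] All vertices of $Y$ are in place.
 \item[(c)] If $v,v'\in Y$ lie in one layer, $j(v)=j(v')\in\{0,R\}$, and $t(v')\ge t(v)+1/2$, then $\wei(v)<\wei(v')$.
\end{enumerate}
In particular, each of $L_{i-1},L_{i+1}$ that is full on $J$ is calibrated on $J$.
\end{lemma}
\begin{proof}
We prove (a) more generally for every fixed $v\in L_{i-1}\cup L_{i+1}$ whose offset is within $1$ of $J$.
For such a vertex, $[\alpha,\beta]$ contains $[-t(v)-R-1,\,-t(v)+1]$.
Among the marks of one type with offsets in $[\alpha,\beta]$, the first therefore forms a short pair with $v$, and the last forms a long pair.
These marks sit at one node, so their distances from $v$ increase with their offsets.
Observation~\ref{obs:sandwich} applies.

For (b), let $v\in Y$ and choose $\tau\in-\Gamma$ with $t(v)\in(\tau,\tau+1)$.
Apply Lemma~\ref{lem:block} to all fixed vertices of $L_{i-1}\cup L_{i+1}$ with offsets in $(\tau,\tau+1)$.
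Every type occurs among them by the fullness assumption.
The resulting path goes from $\pos(a_1)=q_0$ to $\pos(b_R)=q_R$, so it is $Q$.

Finally, (c) follows from (a), (b), and Observation~\ref{obs:order}.
\end{proof}

The layers $L_{f\pm1}$ have no frame vertices of small offset, since such vertices would stop the free vertices from moving.
We carry the calibration around this gap at large offsets, and then restart it on the other side.

\begin{lemma}
\label{lem:calibrated}
There is a path $Q$ with $R$ edges with respect to which every layer other than $L_{f-1},L_f,L_{f+1}$ is calibrated on $[-2H,2H]$.
\end{lemma}
\begin{proof}
All vertices of $L_0\cup L_1$ are adjacent to all of $K$.
By Lemma~\ref{lem:2K2} and~\eqref{eq:faithful}, all pairs between $L_0$ and $L_1$ are faithful.
Lemma~\ref{lem:start} gives a path $Q$ for which $L_0$ is calibrated on $[-6H+C,6H-C]$.
Each application of Lemma~\ref{lem:step} loses $C$ at both ends of the interval, and $hC=H/10$.
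Thus $L_0,\dots,L_{f-2}$ are calibrated on $[-5H,5H]$.

Start again from the interval $[H,5H]$ in $L_{f-2}$.
Four applications of Lemma~\ref{lem:step} calibrate $L_{f-1}$, $L_f$, $L_{f+1}$, $L_{f+2}$, respectively, on
\[
 [-5H+C,-H-C],\quad [H+2C,5H-2C],\quad [-5H+3C,-H-3C],\quad [H+4C,5H-4C].
\]
Let $x_1,x_2\in L_{f+2}$ be the marks of types $0,R$ and offset $4H+1/8$.
Let $y_1,y_2\in L_{f+1}$ be the marks of types $0,R$ and offset $-4H-3/8$.
The pairs $x_1y_1$ and $x_2y_2$ are short, and hence are edges because $f+1$ is odd.
The pairs $x_1y_2$ and $x_2y_1$ are long, and they are faithful by Lemma~\ref{lem:step}(a).
So their distances exceed $\ub$.

Let $x\in L_{f+2}$ and $y\in L_{f+3}$ be any frame vertices with offsets in $[-3H-C,3H+C]$.
The pairs $xy_1,xy_2$ are short and the pairs $x_1y,x_2y$ are long, so all four are edges.
Lemma~\ref{lem:hexagon} gives $d(x,y)<\ub$, and thus $xy$ is faithful by~\eqref{eq:faithful}.
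By Lemma~\ref{lem:start}, $L_{f+2}$ is calibrated on $[-3H,3H]$ with respect to some path.
This path is $Q$, since the marks of $L_{f+2}$ with offsets in $[2H,3H]$ are in place for both paths.
Lemma~\ref{lem:step} now calibrates $L_{f+3},\dots,L_h$ on $[-2H,2H]$.
\end{proof}

We fix this path $Q=(q_0,\dots,q_R)$.

\begin{lemma}
\label{lem:rigid}
Every sheet vertex is in place.
Every critical pair that contains no frame vertex is faithful.
\end{lemma}
\begin{proof}
Let $L_i$ contain a sheet vertex, so that $4\le i\le h-4$ and $i\ne f$.
Apply Lemma~\ref{lem:step}, with the interval $[-2H,2H]$, to $L_{i-1}$ if $i<f$ and to $L_{i+1}$ if $i>f$.
This layer is calibrated by Lemma~\ref{lem:calibrated}, and the fullness assumption is met by $L_{i-2}$ or $L_{i+2}$, respectively.
Thus conclusions (b) and (c) hold for all fixed vertices of $L_i$ with offsets in $[-2H+C,2H-C]$.
This proves the first assertion.

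Let $xy$ be a critical pair without frame vertices, with $y$ in the odd layer.
Then $y$ is a sheet vertex of type $0$ or $R$.
Let $y^-$ and $y^+$ be the marks of the same layer and type with offsets $-H-3/8$ and $H+1/8$.
By (b) and (c), the vertices $y^-,y,y^+$ sit at one node and have increasing weights.
The pair $xy^-$ is short and $xy^+$ is long, whether $x$ is fixed or free.
Observation~\ref{obs:sandwich} completes the proof.
\end{proof}

\subsection{Recovering an acyclic selection}

\begin{lemma}
\label{lem:sound}
If $G_\Phi$ has a representation on a tree of diameter at most $R$, then there is an acyclic selection.
\end{lemma}
\begin{proof}
Choose the clause slot of occurrence $k$ if $\pos(u_k)=q_0$, and its variable slot otherwise.
Identify $u_k$ with the chosen slot.
Clause slots have side $0$ and variable slots have side $1$.
Together with Lemma~\ref{lem:rigid}, this shows that a remaining point $v$ of a sheet has side $0$ if and only if $\pos(v)=q_0$.

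Let $\ell$ be the length of $q_0q_1$, and put $\wei'(v)=\wei(v)+d_S(\pos(v),q_{\sigma(v)})$.
Consider an arc between $L_i$ and $L_{i+1}$, with its end $x$ in the even layer and its end $y$ in the odd layer.
Define
\[
 d'(x,y)=\wei'(x)+\wei'(y)+\ell\,|\sigma(x)-\sigma(y)|.
\]
By the triangle inequality in $S$, we have $d'(x,y)\ge d(x,y)$.
Equality holds if one of the two sides is $0$.
It also holds if both sides are $1$ and $x$ is fixed, since then $\pos(x)$ projects to $q_1$ and $\pos(y)=q_R$.
In the only remaining case, $x$ is a slot and $y$ is its neighbor on the same side, which is its in-neighbor.
So equality holds whenever the arc goes from $x$ to $y$.
As $xy$ is faithful by Lemma~\ref{lem:rigid}, we obtain
\begin{equation}
\label{eq:arcs}
 d'(x,y)<\theta_i \ \text{ if the arc is $x\to y$},\qquad
 d'(x,y)>\theta_i \ \text{ if the arc is $y\to x$}.
\end{equation}

Let $o_0=0$ and $o_{i+1}=\theta_i-o_i$.
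For a remaining point $v\in L_i$ in column $c(v)$, set
\[
 \varphi(v)=(-1)^i\bigl(\wei'(v)-o_i\bigr)+\ell\,\lfloor c(v)/2\rfloor .
\]
For $x$ and $y$ as above, $c(x)$ is even and $c(y)=c(x)\pm1$, and so $\lfloor c(x)/2\rfloor-\lfloor c(y)/2\rfloor=|\sigma(x)-\sigma(y)|$.
Hence $\varphi(x)-\varphi(y)=d'(x,y)-\theta_i$.
By~\eqref{eq:arcs}, $\varphi$ strictly increases along every remaining arc.
Therefore the selection is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
If $\Phi$ is satisfiable, then $G_\Phi$ has a representation on the path with $R$ edges by Lemmas~\ref{lem:selection} and~\ref{lem:complete}.
If $\Phi$ is not satisfiable, then $G_\Phi$ has no representation on a tree of diameter at most $R$ by Lemmas~\ref{lem:selection} and~\ref{lem:sound}.
\end{proof}

\section{The dichotomy}
\label{sec:dichotomy}

We can now classify all classes of skeletons.

\begin{theorem}
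\label{thm:dichotomy}
Let $\calS$ be a nonempty class of trees.
If $K_1$ is its only member, then $\calS$-PCGs can be recognized in linear time.
Otherwise, recognizing $\calS$-PCGs is NP-complete.
\end{theorem}
\begin{proof}
The first case is Proposition~\ref{prop:star}.
Suppose that some member of $\calS$ has an edge.
Note that a representation on a subtree of $S$ is also a representation on $S$.

If the diameters in $\calS$ are unbounded, then every graph with a representation on a path is an $\calS$-PCG, and every $\calS$-PCG is a PCG.
Hardness follows from Theorem~\ref{thm:caterpillar}.
Otherwise let $R\ge1$ be the largest diameter in $\calS$.
Every graph with a representation on the path with $R$ edges is an $\calS$-PCG, and every $\calS$-PCG has a representation on a tree of diameter at most $R$.
Hardness follows from Theorem~\ref{thm:bounded}.

It remains to show membership in NP.
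Take a representation of an $n$-vertex graph on $S\in\calS$.
Repeatedly deleting unused leaves and suppressing unused nodes of degree $2$ gives a representation on a tree $S'$ that has at most $2n$ nodes and is a minor of $S$.
Conversely, every tree that is a minor of $S$ can be obtained from $S$ by contractions alone, and a representation on it extends to $S$ by giving the contracted edges length $0$.
The minors of members of $\calS$ form a minor-closed class, and every such class can be recognized in polynomial time~\cite{RS13,RS20}.

A certificate thus consists of $S'$, the map $\pos$, and, for every non-edge $uv$, a choice between $d(u,v)\le\lb-1$ and $d(u,v)\ge\ub+1$.
The margin $1$ can be obtained by scaling.
The existence of suitable lengths, weights, and bounds is then a linear program of polynomial size.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The recognition of pairwise compatibility graphs is NP-complete for every class of skeletons except the one that yields the double-threshold graphs.
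Two questions remain.
First, we do not know whether the two hardness theorems have a common strengthening, in which the yes-instances are represented on one fixed skeleton and the no-instances are not PCGs.
Second, it would be interesting to have the analogous classification for leaf powers.
Its boundary must be different, since there the paths are tractable skeletons~\cite{BHTV}.

\end{document}
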